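\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\gX}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
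\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title[Torsors over semiglobal fields]{Torsors over semiglobal fields of small residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a semiglobal field whose residue field is perfect of characteristic
different from $2$ and $3$. We show that torsors under every retract rational
reductive $F$--group satisfy the local-global principle for divisorial
valuations. For an arbitrary residue field it is enough to avoid the torsion
primes. For a tamely ramified group, in any characteristic, the obstruction
to this principle is computed by one patching cover of one model.
\end{abstract}

\maketitle

\section{Introduction}

Over a semiglobal field a torsor can be locally trivial in two senses. One
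comes from the patching method of Harbater, Hartmann and Krashen \cite{HHK},
the other from discrete valuations. We compare them when the residue
characteristic is small relative to the group.

Fix a complete discrete valuation ring $B$, with uniformizer $t$, field of
fractions $K$, and residue field $k$ of characteristic exponent $p$. Let $F$ be
a function field in one variable over $K$. A \emph{model} of $F$ is a normal flat
projective $B$--curve $\gX$ with function field $F$. For a point $P$ of its closed
fiber $Y$ we put $F_P=\Frac\widehat\cO_{\gX,P}$. A valuation of $F$ is
\emph{divisorial} if it is given by a point of codimension one of a regular
model. For a (connected) reductive $F$--group $G$, put
\begin{align*}
\Sha_\gX(F,G)&=\ker\Bigl(H^1(F,G)\to\prod_{P\in Y}H^1(F_P,G)\Bigr),\\
\Sha_{div}(F,G)&=\ker\Bigl(H^1(F,G)\to\prod_{v\text{ divisorial}}H^1(F_v,G)\Bigr),
\end{align*}
and let $\Sha_{patch}(F,G)$ be the union of the sets $\Sha_\gX(F,G)$. By
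\cite[Thm.\ 3.4]{HHKP}, a class lies in $\Sha_{patch}(F,G)$ if and only if it dies in the
completion $F_w$ for every rank one valuation $w$ whose ring contains $B$. Hence
\begin{equation}\label{eq_incl}
\Sha_{patch}(F,G)\subseteq\Sha_{div}(F,G).
\end{equation}
The smaller set is trivial when $G$ is retract rational over $F$
(\cite[Thm.\ 9.1]{HHK}, \cite[Thm.\ 2.2.4]{Kr}), so that one wants equality in \eqref{eq_incl}.

Equality is known for reductive $B$--group schemes \cite[Thm.\ 4.2]{CTPS}; see
\cite{BS} for recent work on reductive group schemes over a smooth model. For
groups defined only over $F$, the general result is due to Gille and Parimala
\cite[Thm.\ 4.4]{GP}. They make two assumptions: $p$ is prime to the order of the Weyl
group, and a Galois extension of degree prime to $p$ turns $G$ into an inner form.
For a classical group of rank $n$, the first one excludes all primes $p\leq n$.

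Our main result (Theorem \ref{thm_main}, Corollary \ref{cor_main}) allows wild
ramification. It gives the following statement, in which the condition on $p$
no longer depends on $G$.

\smallskip
\emph{If $k$ is perfect and $p\neq2,3$, then $\Sha_{div}(F,G)=1$ for every retract
rational reductive $F$--group $G$.}
\smallskip

For arbitrary $k$ we get the same conclusion whenever $p$ is not a torsion
prime of $G$, with no assumption on a splitting field. Under either hypothesis,
\eqref{eq_incl} is also an equality for simply connected groups and for adjoint groups.

We first treat, for all $k$ and all $p$, the groups which split over a tamely
ramified extension of each $F_v$. They include the groups of \cite[Thm.\ 4.4]{GP} and
\cite[Thm.\ 4.2]{CTPS}. For them \eqref{eq_incl} is an equality, and both sets are
computed by a single patching cover of a single model (Theorem \ref{thm_tame}). For
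these groups, this answers the question raised in the introduction of \cite{GP}. The
case of inner type $A_{n-1}$ with $n$ prime to $p$ is due to Suresh (see \emph{loc.\ cit.}).

We do not prove equality in \eqref{eq_incl} for all reductive groups. The
remaining cases are described in Remarks \ref{rem_final}.

As in \cite{CTPS}, our starting point is purity in dimension two. We apply it
after extracting roots of arbitrary order along the ramification divisor. That
such roots produce good reduction is an idea from the theory of parahoric
torsors \cite{PR,BIS}. Flasque resolutions \cite{CT} then reduce the wild case
to classes coming from the center. Their $p$--primary part requires a study of
reduced norms, which is carried out in the appendix.

\section{Equivariant torsors}

Let a diagonalizable group $M$ of finite type act on $\Spec A$, that is, let
$A$ be graded by the characters of $M$. We do not assume that $M$ is smooth. A
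scheme, group scheme or right torsor over $A$ is \emph{equivariant} if it carries a
compatible action of $M$.

\begin{lemma}\label{lem_lift}
Let $I\subset A$ be a homogeneous ideal. Assume that each graded piece of $A$ is
separated and complete for the filtration induced by the powers of $I$.

(1) Every equivariant section over $A/I$ of an equivariant smooth affine
$A$--scheme lifts to an equivariant section over $A$.

(2) Assume that $M$ is finite and that $A$ is a complete regular local ring. Every invariant
cocharacter over $A/I$ of an equivariant reductive $A$--group scheme $\cG$ lifts to
an invariant cocharacter over $A$.
\end{lemma}

\begin{proof}
(1) A graded homomorphism to $A/I^n$ lifts to $A/I^{n+1}$ by smoothness. The
components of nonzero degree of the lift take values in the square zero ideal
$I^n/I^{n+1}$, so its component of degree zero is again an algebra
homomorphism. We pass to the limit in each degree.

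(2) The scheme of cocharacters is smooth \cite[XI.4.2]{SGA3}. Over a finite \'etale
cover splitting $\cG$, it is a disjoint union of affine schemes
$\cG/\mathrm{Cent}(\lambda)$. The given section thus lies in an $M$--stable affine open
subscheme, to which (1) applies.
\end{proof}

\begin{lemma}\label{lem_purity}
Let $A$ be a regular domain of dimension $2$ and let $U\subset\Spec A$ be an
$M$--stable open subset containing all points of codimension one. Equivariant
reductive $U$--group schemes extend to $A$, and so do equivariant torsors under them.
\end{lemma}

\begin{proof}
Forget the action first. Torsors under a reductive $A$--group scheme extend by
\cite[Thm.\ 6.13]{CS1}. A reductive $U$--group scheme is an inner twist of a
quasi-split one, which extends since $\pi_1(U)=\pi_1(\Spec A)$. Hence it extends
too. Now a flat affine $A$--scheme is the spectrum of the ring of functions of its
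restriction to $U$, and this description commutes with flat base change. So the
actions of $M$ extend.
\end{proof}

Let $\cE$ be an equivariant $\cG$--torsor, $\lambda$ an invariant cocharacter of
$\cG$ and $\chi$ a character of $M$. The formula $z*e=(z\cdot e)\lambda(\chi(z))$
defines another action of $M$ on the scheme $\cE$, the \emph{$(\lambda,\chi)$--twisted} action.
For a unit $f$ of weight $\chi$ and a section $s$,
\begin{equation}\label{eq_twist}
s\text{ is equivariant}\iff s\lambda(f)\text{ is equivariant for the twisted action.}
\end{equation}
The next lemma is an equivariant Cartan decomposition. The surface used in its
proof is borrowed from \cite{AHH}. From now on $\mu$ is a finite diagonalizable group.

\begin{lemma}\label{lem_cartan}
Let $\mu$ act on a complete discrete valuation ring $V$, with a homogeneous
uniformizer $\pi$ and with trivial action on the residue field $\kappa$. Let $\cE$ be
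an equivariant torsor under an equivariant reductive $V$--group scheme $\cG$, and let
$\sigma\in\cE(V[1/\pi])$ be equivariant. Then $\sigma\lambda(\pi)\in\cE(V)$ for some invariant
cocharacter $\lambda$ of $\cG$.
\end{lemma}

\begin{proof}
Let $M=\mu\times\GG_m$ act on the regular ring $A=V[x,y]/(xy-\pi)$, with
$\deg x=(\deg\pi,1)$ and $\deg y=(0,-1)$. We use $\sigma$ to glue $\cE$ over
$A[1/x]=V[x^{\pm1}]$ to the trivial torsor over $A[1/y]=V[y^{\pm1}]$. By Lemma
\ref{lem_purity} the result extends to an equivariant torsor $\cF$ over $A$. Let $\cF_0$ be its
fiber at $x=y=0$.

Lemma \ref{lem_lift}.(1), applied to a scheme of isomorphisms, shows that the
restriction of $\cF$ to $A/x=\kappa[y]$ is equivariantly isomorphic to the pull-back of
$\cF_0$. Evaluating $\sigma$ at $y=1$ thus gives a $\mu$--fixed point $e_0\in\cF_0(\kappa)$.
The group $\GG_m$ acts on it by $z\cdot e_0=e_0\rho(z)^{-1}$, where $\rho$ is a
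$\mu$--invariant cocharacter of $\cG_\kappa$. By Lemma \ref{lem_lift} we can lift $\rho$ to an invariant
cocharacter over $V$, and then $e_0$ to a section $e\in\cF(A)$ which is equivariant for the
$(\rho,\mathrm{pr}_2)$--twisted action.

By \eqref{eq_twist}, the section $e\rho(x)^{-1}$ is $\GG_m$--equivariant, so it comes from
some $e_1\in\cE(V)$. Likewise $e\rho(y)$ is $M$--equivariant, so it equals $\sigma h$ with
$h\in\cG(V)$ invariant. Then $e_1=\sigma h\rho(\pi)^{-1}$, and we take
$\lambda=h\rho^{-1}h^{-1}$.
\end{proof}

\begin{proposition}\label{prop_section}
Let $\mu$ act on a regular domain $A$ of dimension $2$ and let $u_1$ be a homogeneous
prime element. Let $\cE$ be an equivariant torsor under an equivariant reductive
$A$--group scheme, with an equivariant section $\sigma$ over $\Frac(A/u_1)$.

(1) Assume that $A$ is complete local, with homogeneous regular parameters $u_1,u_2$, and
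that $\mu$ acts trivially on the residue field. Then $\sigma$ lifts to an equivariant
section over $A[1/u_2]$.

(2) Assume that $A$ is $u_1$--adically complete and that $A/u_1$ is a Dedekind ring with
trivial action. Then $\cE$ has an equivariant section over a dense open subset.
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem_cartan} for $V=A/u_1$ provides a cocharacter $\lambda$, which we lift to $A$.
The section $\sigma\lambda(u_2)\in\cE(V)$ is equivariant for the $(\lambda,\deg u_2)$--twisted
action. Lift it to a section $e\in\cE(A)$ with the same property. Then
$e\lambda(u_2)^{-1}$ is as required.

(2) Let $P$ be one of the finitely many poles of $\sigma$ on $\Spec(A/u_1)$, and let
$u_2\in A$ be an invariant lift of a uniformizer at $P$. The ring $A/u_2$ is
$u_1$--adically complete and $A/(u_1,u_2)$ is artinian, so $A/u_2$ is a product of
complete local rings. Its factor at $P$ defines a divisor $C_P$ which meets $u_1=0$
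only at $P$. The completion of $A$ along $C_P$ is $\widehat A_P$.

By (1), $\sigma$ lifts to an equivariant section over $\widehat A_P[1/u_2]$. We use this lift to
glue formally the restriction of $\cE$ to the complement of $C_P$ with the trivial
torsor over $\widehat A_P$. Doing so at each pole, we obtain an equivariant torsor which
is generically isomorphic to $\cE$ and for which $\sigma$ has no pole. Lemma
\ref{lem_lift}.(1) lifts $\sigma$ to $A$.
\end{proof}

A reductive group (resp.\ a torsor) is \emph{tame} at a discrete valuation if it
becomes split (resp.\ trivial) over a tamely ramified extension of the completion.

\begin{lemma}\label{lem_root}
Let $A$ be a regular domain of dimension $2$ and let $a_1,\dots,a_r$, $r\in\{1,2\}$, be
prime elements defining a strict normal crossing divisor. Let $G$ be a reductive
group scheme over $A[1/a_1\cdots a_r]$ and let $E$ be a $G$--torsor over $\Frac A$. Assume that $G$
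and $E$ are tame at each $(a_j)$, and that $E$ extends over the completed local ring
of every other prime of height one.

Then for some $m\geq 1$ the pair $(G,E)$ extends to a $\mu_m^r$--equivariant pair $(\cG,\cE)$
over $A'=A[a_1^{1/m},\dots,a_r^{1/m}]$, with $\cG$ reductive. If $E$ is trivial over the
completion at $(a_1)$, we can arrange that $\cE$ has an equivariant section over
$\Frac(A'/a_1^{1/m})$.
\end{lemma}

The integer $m$ may be divisible by the residue characteristic.

\begin{proof}
The ring $A'$ is regular. By formal gluing, spreading out and Lemma \ref{lem_purity},
it is enough to work over the completed local ring $\cO$ at $a=a_j$. Let $\cO_1/\cO$ be
a tame Galois extension splitting $G$ and $E$, with group $\Delta$ and fraction field
$L_1$. We may assume that $a^{1/e}$ is a uniformizer of $\cO_1$, where $e$ is the ramification index.

The group $\Delta$ acts on the enlarged Bruhat--Tits building $\mathcal B$ of the split
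group $G_{L_1}$, and on $E(L_1)\times^{G(L_1)}\mathcal B$. It has fixed points $x$ and $y$ in
these two spaces. Taking barycenters, of facets for the semisimple part and of
orbits for the central part, we can choose them rational. Trivialize $E_{L_1}$, and choose
an apartment containing $x$ and $y$ and a point $o$ of it given by a Chevalley model.
Then $x-o$ and $y-x$ are rational cocharacters. So for a suitable root $\pi=a^{1/en}$
there are cocharacters $\lambda,\lambda'$ of the torus of the apartment with
$x=\lambda(\pi)o$ and $y=\lambda'(\pi)x$.

Over $\cO_1[\pi]$, let $\cG$ be the conjugate of the Chevalley model by $\lambda(\pi)$ and put
$\cE=\lambda'(\pi)\cG$. These models are stable under $\mu_n$. They depend only on $x$ and
$y$, since $\cG$ is the model attached to the hyperspecial point $x$ and the integral
points of $\cE$ are the points carrying $x$ to $y$. They therefore descend along
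\[
[\Spec\cO_1[\pi]/\mu_n]\longrightarrow[\Spec\cO[\pi]/\mu_{en}],
\]
which is a finite \'etale Galois cover with group $\Delta$. Any multiple $m$ of $en$ is then
suitable. If $E$ is trivial over $\Frac\cO$, we take for $\cE$ the trivial torsor instead.
\end{proof}

\begin{proposition}\label{prop_val}
Let $S$ be a complete regular local ring with regular parameters $a_1,a_2$ and residue field
$\kappa$, and let $r\in\{1,2\}$. Let $G$ be a reductive group scheme and $E$ a $G$--torsor over
$S[1/a_1\cdots a_r]$, both tame at $a_1,\dots,a_r$. Assume that $E$ has a point over a
valued field $\KK\supset S$ dominating $S$, with residue field $\kappa$ and lexicographic value
group $\ZZ^2$, such that the values of $a_1,\dots,a_r$ are part of a basis.

Then $E(L)\neq\emptyset$ for every complete rank one valued field $L\supset S$ dominating $S$,
provided that $L$ is not discretely valued when $r=2$.
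\end{proposition}

\begin{proof}
Take $(\cG,\cE)$ over $S'=S[a_j^{1/m}]_{j\leq r}$ as in Lemma \ref{lem_root}, and let
$\overline E$ be the closed fiber of $\cE$. Let $W$ be a valuation ring dominating $S$ in which
$a_j=c_js_j^m$ for $j\leq r$, with $c_j\in W^\times$. There is an equivariant map from $S'$ to the
$\mu_m^r$--torsor $W[c_j^{1/m}]_{j\leq r}$, sending $a_j^{1/m}$ to $s_jc_j^{1/m}$. By descent we get a
torsor under a reductive $W$--group scheme. Its generic fiber is $E$, and its closed fiber is
the twist ${}^c\overline E$ of $\overline E$ by the residues of the $c_j$.

First take $W$ in $\KK(c)(s)$, where the $c_j$ are variables, $\KK(c)$ has the Gauss valuation
and $s_j^m=a_j/c_j$. By the hypothesis on values, the residue field is $\kappa(c)$. Lemma
\ref{lem_cartan} with $\mu=1$, used twice, shows that ${}^c\overline E$ has a $\kappa(c)$--point.

\smallskip
\noindent\emph{Case $r=1$.} This point is an equivariant section of $\overline E$ over
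$\kappa((c_1^{1/m}))$. Apply Lemma \ref{lem_cartan} to the constant torsor over
$\kappa[[c_1^{1/m}]]$ and reduce to $\kappa$. We get an invariant cocharacter $\lambda$ and a point
of $\overline E(\kappa)$ fixed by the $(\lambda,\deg a_1^{1/m})$--twisted action. Both lift to $S'$, and
\eqref{eq_twist} gives a point of $E$ over $S[1/a_1]$.

\smallskip
\noindent\emph{Case $r=2$.} Now take $W$ in the completion $L_2$ of $L(s_1,s_2)$ for the Gauss norm
of radii $|a_j|^{1/m}$. The elements $c_j=a_j/s_j^m$ have algebraically independent residues, so
$E(L_2)\neq\emptyset$ by Hensel's lemma. We remove the variables one at a time. A point of a
smooth $L$--variety over the completion of $L(s)$ at radius $\varrho$ can be approximated by a
tuple of rational functions satisfying the strict inequalities of Newton's lemma. These
inequalities still hold at any $s_0\in L$ such that $|s_0|$ is close to $\varrho$ and different
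from it. Such an $s_0$ exists because $|L^\times|$ is dense.
\end{proof}

\section{Patching for tame groups}

\subsection{Setting}
We call a reductive $F$--group \emph{tame} if it is tame at every divisorial valuation.
The torsion primes of an absolutely almost simple group are those of \cite[\S2]{Se}. They are
the prime divisors of $2(n+1)$ for $A_n$; the prime $2$ for $B_n$, $C_n$, $D_n$ ($n\geq5$) and $G_2$;
the primes $2,3$ for $D_4$, $F_4$, $E_6$, $E_7$; and $2,3,5$ for $E_8$. The torsion primes of a
reductive group are those of its geometric simple factors.

\begin{lemma}\label{lem_tame}
(1) A reductive $F$--group is tame if $p$ is not one of its torsion primes and if it becomes an
inner form over a Galois extension of degree prime to $p$. For an absolutely almost
simple group the first condition suffices.

(2) Assume that $k$ is perfect. An absolutely almost simple simply connected $F$--group is
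tame if $p$ is prime to the order of its center and to the number of automorphisms of its
Dynkin diagram.
\end{lemma}

\begin{proof}
Let $N$ be the maximal tamely ramified extension of $F_v$. The degree of any finite extension of $N$ is
a power of $p$. In all cases the group is an inner form over $N$.

(1) Each simple factor is split by finite extensions whose degrees have a g.c.d.\ involving only
torsion primes \cite{T}. So it is split over $N$.

(2) The group over $N$ is a twist by a torsor under the split simply connected group, since
the center has no $H^2$ over $N$. As $k$ is perfect, $N$ has dimension at most $2$ in the
sense of \cite{KK}. Over such fields Serre's conjecture II is known for split groups of type
other than $E_8$, and for $E_8$--torsors split by a cyclic extension of prime degree
\cite{G2}. Since the Galois group of $N$ is pro-$p$, induction along a tower of such
extensions settles type $E_8$ as well.
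\end{proof}

Given $G$, resolution of singularities of surfaces provides a regular model $\gX$ and a strict
normal crossing divisor $D\supset Y_{red}$ such that $G$ extends to a reductive group scheme over
$\gX\setminus D$. For each component of $Y$, choose an affine open subset $\Spec A_U$ of $\gX$ on
which $D$ is defined by one equation and is a dense open subset $U$ of that component. Let
$\widehat A_U$ be the $t$--adic completion of $A_U$, and put $F_U=\Frac\widehat A_U$. Let $\cP$ be
the finite complement in $Y$ of the sets $U$. We denote by $\Sha_\cP(F,G)$ the set of classes
which die over the finitely many fields $F_U$ and $F_P$, $P\in\cP$.

\subsection{One model suffices}

\begin{theorem}\label{thm_tame}
Let $G$ be a tame reductive $F$--group and let $\gX,\cP$ be as above. Then
\[
\Sha_\cP(F,G)=\Sha_\gX(F,G)=\Sha_{patch}(F,G)=\Sha_{div}(F,G).
\]
A class belongs to this set as soon as it dies in the completions at the points of codimension one
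of $\gX$. The set is trivial if $G$ is retract rational.
\end{theorem}

\begin{proof}
Each set is contained in the next one, by \eqref{eq_incl} and because $F_U\subset F_P$ for $P\in U$. Let $E$ be
a torsor which is trivial in the completions at all points of codimension one of $\gX$.

For $P\in\cP$, we apply Lemma \ref{lem_root} to $\cO_{\gX,P}$ and to the local equations $a_j$ of $D$,
and we complete. Proposition \ref{prop_section}.(1) gives an equivariant rational section. The
cover is generically a $\mu_m^r$--torsor, so this section descends to a point of $E(F_P)$.

For each $U$, we apply Lemma \ref{lem_root} to $A_U$ and extend scalars to $\widehat A_U$.
Proposition \ref{prop_section}.(2) gives in the same way a point of $E(F_U)$. Thus
$[E]\in\Sha_\cP(F,G)$. The last assertion is the vanishing of $\Sha_{patch}$ recalled in the introduction.
\end{proof}

\begin{remarks}\label{rem_tame}
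(a) By Lemma \ref{lem_tame}.(1), the groups of \cite[Thm.\ 4.4]{GP} are tame. If $k$ is perfect,
all groups of type $G_2$, $F_4$ or $E_8$ are tame, whatever $p$ is.

(b) Suppose that $E$ is tame at the divisorial valuations which are trivial on $K$. This is automatic
in characteristic zero, and also under the assumptions of \cite[Thm.\ 4.4]{GP}. Then triviality at the other
divisorial valuations already gives $[E]\in\Sha_{patch}(F,G)$. Indeed we can choose $(\gX,D)$ so that $E$
extends to $\gX\setminus D$, and run the above proof at every closed point with $a_1$ dividing $t$.

(c) Taking $G=\mathrm{PGL}_n$, we recover the known fact that a class of $\Br(F)$ which dies at all
divisorial valuations is zero.
\end{remarks}

\section{Wild groups}

\subsection{Quadratic transforms}\label{subsec_quad}
Let $w$ be a rank one valuation of $F$ whose ring contains $B$ and which is not divisorial. Then
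$w(t)>0$ and the residue field of $w$ is algebraic over $k$. Starting from a regular model whose closed fiber has strict
normal crossings, we blow up the center of $w$ repeatedly. The local rings $S$ at the successive
centers have union $\cO_w$ \cite[\S2]{HHKP}, and their completions embed in $F_w$. We call them
\emph{centers} of $w$. As $w$ has rank one, the rings $S[1/t]$ have union $F$.

Let $r$ be the rational rank of $w$. There are two cases.
\begin{itemize}
\item Infinitely many centers lie on a single component of the closed fiber. Then $r=1$.
\item From some stage on, all centers are nodes $ab=0$ of the closed fiber. Then $w(b)/w(a)$ is
irrational, and $r=2$.
\end{itemize}
In the second case $w$ is the monomial valuation on $S$ with weights $w(a),w(b)$. More generally, consider a valuation
which dominates $S$ and takes rationally independent values on $a,b$. These values form a basis of its
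value group, and its residue field is that of $S$.

A branch of the closed fiber at a point of a model defines a valuation of rank two: we take first the order
along the component, then the order along the branch.

\begin{lemma}\label{lem_tree}
Let $S_0$ be a center of $w$ lying on a single component $Y_0$ of the closed fiber. Let $z$ be the point
at which $w$ is centered on a model dominating that of $S_0$. Assume that the closed fiber has only one branch at $z$,
with valuation $\nu$. Then there is a center $S$ of $w$ with $S_0\subset S\subset\cO_z$, having regular parameters $a,b$,
such that the closed fiber is $a=0$, the values $\nu(a),\nu(b)$ form a basis of the value group of $\nu$, and
$\nu$ has the same residue field as $S$.
\end{lemma}

\begin{proof}
Take a sequence of blow-ups of closed points over $\Spec S_0$ whose result dominates the second model, and such that
the fiber $T$ over $z$ is a curve. The closed fiber is a tree of regular curves, and $T$ is connected by
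normality. The points where $T$ meets the other components correspond to the branches at $z$. So there is
exactly one such point $P$, and $\nu$ is the valuation of one of the two branches at $P$. The node $P$ cuts
the tree into two parts, and $T$ is the part which does not contain $Y_0$.

Among the images of $P$ in the sequence, consider the last one which lies on a single component $a=0$. Let $S$ be
its local ring, with regular parameters $a,b$. All later images are nodes. Hence $P$ has the same residue field as $S$,
and the equations of its branches are obtained from $a,b$ by an invertible monomial substitution. This proves the
assertions on $\nu$.

The curves lying over the closed point of $S$ form a subtree which contains $P$ and is attached to the
rest at one point. This subtree therefore contains $T$. As $\cO_z$ is the intersection of the local rings at
the points of $T$, we get $S\subset\cO_z$.
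\end{proof}

\subsection{Classes coming from the center}
We keep $w$ as above. Let $F_i/F$ be finitely many finite separable extensions, and let $Q$ be a quasi-trivial $F$--torus.

In the next two proofs we fix a finite Galois extension $F'/F$, with group $\Gamma$, which contains the $F_i$ and splits
the data. Replacing $F$ by a finite subextension of its henselization at $w$ preserves the hypotheses and does not
change $F_w$. So we may and do assume that $w$ has a unique extension to $F'$, still denoted by $w$. We take its centers on
$\Gamma$--equivariant regular models of $F'$.

\begin{proposition}\label{prop_prime}
Let $G_i$ be tame semisimple $F_i$--groups, and let $Z$ be the center of $G=\prod R_{F_i/F}(G_i)$. Let $n$ be prime to $p$,
let $\delta:Q[n]\to Z[n]$ be a homomorphism and let $\zeta\in H^1(F,Z[n])$. For a field $N\supset F$, consider the condition
\[
\zeta-\delta(q)\text{ dies in }H^1(N,G)\text{ for some }q\in H^1(N,Q[n])=Q(N)/n.
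\]
If it holds for $N=F_v$ for all divisorial $v$, then it holds for $N=F_w$.
\end{proposition}

\begin{proof}
We take $F'$ such that $Q[n]$ and $Z[n]$ are constant and $\zeta$ is trivial over $F'$. For each $i$, choose a center $S_i$
of $w$ in $F_i$, lying on $r$ components, such that $G_i$ extends to a reductive group scheme over $S_i[1/t]$. If $r=2$ we
choose it so that $w$ is monomial. Let $R$ be a center of $w$ in $F'$, of the same kind, on a model $\gX'$ dominating the
models of the $S_i$. Let $u_1,u_2$ be regular parameters of $R$, the closed fiber being $u_1\cdots u_r=0$. The group $\Gamma$ preserves
each branch, since it preserves $w$.

Let $\KK'$ be the $u_1$--adic completion of $\Frac\widehat R$. It is henselian for the rank two valuation $\nu$ of the branch $u_1=0$.
Put $\KK=(\KK')^\Gamma$ and $\KK_i=\KK F_i$. The field $\KK$ contains a divisorial completion of $F$, so the condition holds over $\KK$.
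The field $\KK_i$ is attached to a branch of the model $\gX'/\Gal(F'/F_i)$, so it has the same value group and residue field as $(F_i,\nu)$.

If $r=1$, we replace $S_i$ by the center given by Lemma \ref{lem_tree}. If $r=2$, the parameters of $S_i$ are units times
independent monomials in $u_1,u_2$. In both cases we obtain the following property.
\begin{itemize}
\item[$(*)$] For $(S,N)=(R,\KK')$ or $(S_i,\KK_i)$, the field $N$ has the same residue field as $S$, and the values of the parameters of $S$ form a basis of its value group.
\end{itemize}

\noindent\emph{Step 1: an extension $\KK_\infty$ of $\KK$.} If $r=2$, put $\KK_\infty=\KK$. Assume that $r=1$. For each
$\sigma\in\Gamma$ outside the wild inertia group of $w$, choose $f\in F'^\times$ such that $\sigma(f)/f-1$ is a $w$--unit. We may assume that $R$
was taken so far that all these $f$ lie in $R[1/t]^\times$ and all the $\sigma(f)/f-1$ lie in $R^\times$. Then an element $\sigma$ of the inertia group
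of $\nu$ with $\sigma(u_1)/u_1\equiv1\bmod\m_R$ has $p$--power order. By the duality between tame inertia and value groups, $\nu(u_1)$ generates
$\nu(\KK'^\times)/\nu(\KK^\times)$ modulo its $p$--primary part. So there is $h\in\KK^\times$ whose value in $\ZZ^2/\ZZ\nu(u_1)=\ZZ$ is a power of $p$.
Let $\KK_\infty$ be generated by a compatible system of roots $h^{1/d}$, for $d$ prime to $p$.

Let $(S,N)$ be as in $(*)$, with parameters $a,b$ and closed fiber $a=0$. Since $\nu(a)\in\ZZ\nu(u_1)$, the coefficient of $\nu(b)$ in $\nu(h)$
is a power of $p$ up to sign. Hence $N(h^{1/d})/N$ is totally ramified of degree $d$, and $\nu(a)$ is part of a basis of its value group.

In both cases, Abhyankar's lemma now shows that the absolute Galois group of $N\KK_\infty$ maps onto the tame fundamental group
$\pi_1^{tame}(\widehat S[1/t])$ with pro-$p$ kernel. Moreover $\KK_\infty$ and $\KK'$ are linearly disjoint over $\KK$.

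\smallskip
\noindent\emph{Step 2: transfer to $F_w$.} Let $\Pi$ be the Galois group over $(\Frac\widehat R)^\Gamma$ of the maximal tame cover of
$\widehat R[1/t]$. It is an extension of $\Gamma$ by $\pi_1^{tame}(\widehat R[1/t])$. Let $\Pi_i$ be the subgroup fixing $F_i$. The absolute Galois
groups of $F_w$ and of $\KK_\infty$ map to $\Pi$. By Step 1 the second map is onto with pro-$p$ kernel, and so is the map
$\Pi_i\to\pi_1^{tame}(\widehat S_i[1/t])$. These two kinds of maps induce isomorphisms on $H^1$ for modules killed by $n$.

So there is $q\in H^1(\Pi,Q[n])$ such that $\eta=\zeta-\delta(q)\in H^1(\Pi,Z[n])$ dies in $H^1(\KK_\infty,G)$. By Shapiro's lemma, $\eta$ is a family
of classes $\eta_i\in H^1(\Pi_i,Z(G_i)[n])$. Each $\eta_i$ comes from $\pi_1^{tame}(\widehat S_i[1/t])$, so it defines a $G_i$--torsor over
$\widehat S_i[1/t]$ which is tame along the closed fiber. This torsor has a point over $\KK_i$ if $r=2$, and over some $\KK_i(h^{1/d})$ if $r=1$.
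By Proposition \ref{prop_val} it has a point over $F_{i,w}$. Thus the image of $q$ in $H^1(F_w,Q[n])$ is as required.
\end{proof}

\begin{proposition}\label{prop_p}
Assume that $k$ is perfect of odd characteristic $p$. For each $i$, let $D_i$ be a central simple $F_i$--algebra of $p$--power degree,
let $f_i\in F_i^\times$ and let $\phi_i$ be a character of $Q_{F_i}$. Let $X\subset Q\times\prod R_{F_i/F}\mathrm{GL}_1(D_i)$ be the smooth $F$--variety
defined by the equations
\[
f_i=\phi_i(q)\Nrd(z_i).
\]
If $X(F_v)\neq\emptyset$ for all divisorial $v$, then $X(F_w)\neq\emptyset$.
\end{proposition}

\begin{proof}
If $r=1$, each $f_i$ is a reduced norm over $F_{i,w}$ by Lemma \ref{lem_symbols} and Proposition \ref{prop_nrd}. Assume that $r=2$. After adding
trivial equations, we may suppose that $Q$ is a product of tori $R_{F_j/F}(\GG_m)$, with $F_j$ among the $F_i$.

Choose centers $S_i$ in $F_i$ on which $w$ is monomial, such that $f_i$ is a unit and $D_i$ is Azumaya over $S_i[1/t]$. Choose a center $R$ in $F'$
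containing them, on which $w$ is monomial in the parameters $u_1,u_2$. We identify a real number $\xi>0$ with the monomial valuation on $R$ with weights $(1,\xi)$.
These valuations are $\Gamma$--invariant, and $w$ is one of them. The parameters of $S_i$ are units times independent monomials in $u_1,u_2$. So an irrational $\xi$
restricts to a monomial valuation on $S_i$, whose slope is a monotone function of $\xi$.

For each $i$ take a further center $S_i'\supset R\cap F_i$ of $w$ in $F_i$. Fix an irrational $\xi_0>w$ so close to $w$ that it dominates all the $S_i'$. A closed point
of the generic fiber which specializes to $S_i$, with slope between those of $w$ and $\xi_0$, specializes to $S_i'$. The points of $F'$ above it therefore
specialize to $R$, with the corresponding slope. Lemma \ref{lem_constant} now gives the following.
\begin{itemize}
\item[$(**)$] Let $J\subset[w,\xi_0]$ be a closed interval with irrational ends. Let $g\in F_i^\times$ be a product of units of $R[1/t]$ and of elements
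$(1+\epsilon u_1^\alpha u_2^\beta)^{\pm1}$, where $\epsilon\in R^\times$ and $\alpha+\beta\xi>0$ for all $\xi\in J$. Then $\inv_\xi(g\cup D_i)$ has the same value at both ends of $J$.
\end{itemize}

Reduced norms form an open subgroup. So there is a constant $c>0$ such that each $g\in F_i$ with $\xi_0(g-1)>c$ is a reduced norm of $D_i$ over $F_{i,\xi_0}$.

Rational values of $\xi$ give divisorial valuations. By Newton's lemma and the continuity of $\xi\mapsto\xi(g)$ for $g\in F^\times$, the condition $X(F_\xi)\neq\emptyset$ is open in $\xi$.
So it holds for irrational $\xi\in(w,\xi_0)$ arbitrarily close to $w$. If integers $\alpha,\beta$ satisfy $\alpha+\beta\xi>0>\alpha+\beta w$, then $\beta>0$ and $w<-\alpha/\beta<\xi$.
As $w$ is irrational, this forces $\beta$ to be large when $\xi$ is close to $w$. We fix $\xi$ with $X(F_\xi)\neq\emptyset$ such that
\begin{equation}\label{eq_deep}
\alpha+\beta\xi>0>\alpha+\beta w\ \Longrightarrow\ \alpha+\beta\xi_0>c.
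\end{equation}

Consider the subgroup of $F_j^\times$ generated by $S_j[1/t]^\times$ and by the elements $1+x$ with $x\in S_j[1/t]^\times$ and $\xi(x)>0$. It is dense in $F_{j,\xi}^\times$. Indeed, each element of
$F_j^\times$ is a monomial times a unit in some center of $\xi$, and such a unit is a limit of products of generators. So $X$ has an $F_\xi$--point whose coordinate $q$ lies in $Q(F)$ and is a product of
such generators and their inverses.

Write $q=q_+q_-$, where $q_-$ collects the factors $(1+x)^{\pm1}$ with $w(x)<0$. The character $\phi_i$ sends a generator to a product of powers of its $\Gamma$--conjugates, and conjugation does not
change the exponents $\alpha,\beta$ of $x=\epsilon u_1^\alpha u_2^\beta$. Put $g_i=f_i/\phi_i(q_+)$. Applying $(**)$ on $[w,\xi]$ and on $[\xi,\xi_0]$, and then \eqref{eq_deep}, we get
\[
\inv_w(g_i\cup D_i)=\inv_\xi(g_i\cup D_i)=\inv_\xi(\phi_i(q_-)\cup D_i)=\inv_{\xi_0}(\phi_i(q_-)\cup D_i)=0.
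\]
By Proposition \ref{prop_nrd}, each $g_i$ is a reduced norm over $F_{i,w}$.
\end{proof}

\subsection{The main theorem}
A reductive $F$--group $G$ has a \emph{flasque resolution} $1\to T\to H\to G\to1$ \cite[\S3]{CT}. Here $T$ is a flasque central torus, and $H$ is an extension of a quasi-trivial torus $Q$
by the simply connected cover $G^{sc}$ of the derived group of $G$. A torus is \emph{invertible} if it is a direct factor of a quasi-trivial one. We recall the proof of a standard fact.

\begin{lemma}\label{lem_flasque}
If $G$ is retract rational, simply connected or adjoint, then it has a flasque resolution with $T$ invertible.
\end{lemma}

\begin{proof}
In the simply connected case take $T=1$. In the adjoint case take for $T$ a maximal torus of a Borel subgroup of the quasi-split form of $G^{sc}$, and put $H=(G^{sc}\times T)/Z(G^{sc})$.

Let $G$ be retract rational. Torsors under $T$ over an open subset of an affine space are constant \cite[\S2]{CS2}. So the generic fiber of $H\to G$ comes from a class $\gamma\in H^1(F,T)$. The boundary map
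is a homomorphism, whence $\gamma=2\gamma$ over $F(G\times G)$, and $\gamma=0$. Thus an open subset of $H$ is isomorphic to $U\times T$, and the character module of $T$ is a direct factor of its Galois module of units
modulo constants. As $H$ has trivial geometric Picard group, this module is an extension of a permutation module by the character module of $Q$. It is therefore a permutation module.
\end{proof}

\begin{theorem}\label{thm_main}
Let $G$ be a reductive $F$--group, and write $G^{sc}=\prod R_{F_i/F}(G_i)$ with $G_i$ absolutely almost simple. Assume that each $F_i$--group $G_i$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] it is tame and the order of its center is prime to $p$;
\item[(b)] it is tame and quasi-split;
\item[(c)] it is of type $A$, and $k$ is perfect of odd characteristic.
\end{itemize}

(1) If $G$ has a flasque resolution with $T$ invertible, then $\Sha_{patch}(F,G)=\Sha_{div}(F,G)$.

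(2) If $G$ is retract rational, then $\Sha_{div}(F,G)=1$.
\end{theorem}

There is no condition on the ramification of the fields $F_i$, of the radical of $G$, or of the factors of kind (c).

\begin{proof}
By Lemma \ref{lem_flasque} it is enough to prove (1). Let $[E]\in\Sha_{div}(F,G)$. We must show that $E(F_w)\neq\emptyset$ for each $w$ as in \S\ref{subsec_quad}.

The group $H^2(F,T)$ is a direct factor of a product of Brauer groups of finite extensions of $F$. By Remark \ref{rem_tame}.(c), $E$ lifts to an $H$--torsor. This lift is trivial over each $F_v$, because
$H^1(F_v,T)=0$. So we may assume that $G=H$. Then $E$ is induced by a $G^{sc}$--torsor $E'$. It is trivial over a field $N$ exactly when $[E'_N]$ lies in the image of the boundary map
$\delta:Q(N)\to H^1(N,G^{sc})$.

Let $Z$ be the center of $G^{sc}$ and let $n$ be its order. The center of $H$ is an extension of $Q$ by $Z$. Hence $\delta$ is induced by a homomorphism $Q[n]\to Z$, and takes values in
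\[
C(N)=\ker\bigl(H^1(N,G^{sc})\to H^1(N,G^{ad})\bigr)=\mathrm{coker}\bigl(G^{ad}(N)\to H^1_{\mathrm{fppf}}(N,Z)\bigr).
\]
This is an abelian group killed by $n$. It is the product of the analogous groups $C_i(N\otimes_FF_i)$. It follows in particular that the $G_i^{ad}$--torsor $E_i$ deduced from $E'$ is trivial at all divisorial valuations of $F_i$.

We shall use two auxiliary extensions for each factor of kind (c). Such a factor is $\mathrm{SL}_1(A)$ or $\mathrm{SU}(A,\tau)$. Let $F_i^\flat/F_i$ be the extension of degree at most $2$ which makes it inner. Next, fix an extension of $w$ to $F_i$.
Over the henselization, the $p$--primary part of $A$ is split by a separable extension of $p$--power degree. In the unitary case one takes the field generated by a general symmetric element of the $p$--primary division algebra, which has a unitary involution.
So there is a finite separable extension $F_i^\sharp/F_i$ which splits the $p$--primary part of $A$ and has $p$--power local degree at some extension of $w$. The group $G_i$ is tame over $F_i^\sharp$, since $p$ is odd.

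We claim that $E_i$ is trivial at each extension of $w$. For tame factors this follows from Theorem \ref{thm_tame}. In case (c), $E_i$ is trivial over $F_i^\flat$ by Remark \ref{rem_tame}.(c), and over the above completion of $F_i^\sharp$ by
Theorem \ref{thm_tame}. So it has a $0$--cycle of degree one over $F_{i,w}$. For adjoint groups of type $A$ in characteristic different from $2$, this implies triviality \cite[Thm.\ 0.2]{Bl}. The claim is proved.

A smooth variety with an $F_w$--point has a point over the henselization \cite[\S2]{HHKP}. After enlarging $F$ inside the henselization, we may therefore assume that $[E']$ comes from a class $\zeta\in H^1_{\mathrm{fppf}}(F,Z)$, and that $w$ extends
uniquely to all the fields considered. It remains to show that the prime to $p$ part and the $p$--primary part of $\zeta$ both map into $\delta(Q(F_w))\subset C(F_w)$.

For a factor of kind (b), the center lies in a quasi-trivial maximal torus. So $C_i=0$ and we discard the factor. For a factor of kind (c), the norm principle in type $A$ \cite[Thm.\ 1.1]{BM} says that the image of $G_i^{ad}$ in the cohomology of the center is stable
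under corestriction for finite separable extensions. Thus restriction along an extension of degree $d$ is injective on the prime to $d$ part of $C_i$.

For the prime to $p$ part, we may therefore replace each factor of kind (c) by its base change to $F_i^\sharp$. All factors are now tame, and Proposition \ref{prop_prime} applies.

Only the factors of kind (c) contribute to the $p$--primary part. We replace each of them by its base change to $F_i^\flat$. The $p$--primary part of $C_i(N)$ is then $N^\times/\Nrd(D_{i,N}^\times)$, where $D_i$ is the $p$--primary part of the algebra.
The corresponding component of $\delta$ is induced by a character of $Q_{F_i}$, because an invariant of a permutation module modulo an integer lifts to an invariant. Proposition \ref{prop_p} completes the proof.
\end{proof}

\begin{corollary}\label{cor_main}
Let $G$ be a reductive $F$--group. Assume one of the following:
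\begin{itemize}
\item[(i)] $k$ is perfect and $p\neq2,3$;
\item[(ii)] $p$ is not a torsion prime of $G$;
\item[(iii)] $G$ is quasi-split and $p\neq2,3$.
\end{itemize}
If $G$ is retract rational, then $\Sha_{div}(F,G)=1$. If $G$ is semisimple and either simply connected or adjoint, then $\Sha_{patch}(F,G)=\Sha_{div}(F,G)$.
\end{corollary}

\begin{proof}
If $p=1$, or in case (ii), all factors are of kind (a) by Lemma \ref{lem_tame}.(1). In case (i) with $p\geq5$, the factors of type $A$ are of kind (c), and the others are of kind (a) by Lemma \ref{lem_tame}.(2). In case (iii) each $G_i$ is split by a Galois extension
of $F_i$ of degree dividing $6$, so it is of kind (b).
\end{proof}

\begin{remarks}\label{rem_final}
(a) In case (ii), for $G$ retract rational and with an additional assumption on the splitting field, \cite[\S6]{GP} produces a $0$--cycle of degree one on a locally trivial torsor. The corollary produces a rational point.

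(b) Our arguments do not decide whether \eqref{eq_incl} is an equality for a general wildly ramified torus. For retract rational groups, they leave open certain factors $G_i$ having $p$ as a torsion prime, when $p\in\{2,3\}$ or when $k$ is imperfect.
\end{remarks}

\appendix
\section{Reduced norms at non-divisorial valuations}

Here $k$ is perfect of odd characteristic $p$, the valuation $w$ and its rational rank $r$ are as in \S\ref{subsec_quad}, and $L=F_w$. The residue field $\kappa$ of $L$ is perfect. We write $H^3(L)$ for $H^3(L,\QQ_p/\ZZ_p(2))$, in Kato's sense in characteristic $p$.
If $r=2$, then $a,b$ denote the parameters of a center on which $w$ is monomial. In that case $(F,w)$ and $L$ are defectless \cite{Ku}.

We use two theorems of Merkurjev and Suslin \cite[\S24]{Su}, due to Gille in characteristic $p$ \cite[Thms.\ 6 and 7]{G1}. Let $D$ be a central simple algebra of $p$--power degree over a field.
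\begin{itemize}
\item[(N1)] If $D$ has index $p$ and $f\cup D=0$, then $f$ is a reduced norm.
\item[(N2)] If $H^3$ vanishes for all finite separable extensions, then the reduced norm is onto.
\end{itemize}
The following computation is modelled on those of Kato and Parshin for two-dimensional local fields.

\begin{lemma}\label{lem_symbols}
(1) If $r=1$, then $H^3(L)=0$.

(2) If $r=2$, then $\chi\mapsto\chi\cup a\cup b$ is an isomorphism from $H^1(\kappa,\QQ_p/\ZZ_p)$ to $H^3(L)$.

(3) Assume that $r=2$, and that $\mu_p\subset L$ if $L$ has characteristic zero. Then a class of $\Br(L)[p]$ which is not split by an unramified extension has index $p$.
\end{lemma}

We denote by $\inv_w$ the inverse of the isomorphism in (2).

\begin{proof}
\emph{Characteristic zero.} We first show that each class of $H^3(L)[p]$ has the form $\chi\cup a\cup b$, with $\chi$ unramified and $a,b$ parameters of a center. For the proof of (1) and (2), restriction and corestriction allow us to assume that $F$ contains a primitive $p$-th
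root of unity $\zeta_p$. By the norm residue theorem \cite{V} we can work in Milnor $K$--theory modulo $p$. A given class is a sum of symbols with entries in $S[1/t]^\times$ for some center $S$. We choose $S$ on $r$ components, with parameters $a,b$, where $a$ divides $t$.

Put $X^m=a^{m_1}b^{m_2}$, and let $X^e$ be the monomial associated with $(\zeta_p-1)^p$. We order the exponents by the weights $w(a),w(b)$. If $r=1$, we first decrease the second weight slightly so as to make the ratio irrational. The letters $\lambda,\lambda'$ denote
Teichm\"uller representatives in $\widehat S$; they are $p$-th powers. For $m>0$, let $U^m\subset\widehat S^\times$ consist of the units congruent to $1$ modulo monomials of exponent $\geq m$. We filter symbols by the condition that their first entry lies in $U^m$, the other entries being units of $\widehat S[1/ab]$.
The filtration is finite, since $U^m\subset L^{\times p}$ for $m>e$. The Steinberg relation for $(1-xy)/(1-x)$ gives
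\begin{equation}\label{eq_steinberg}
\{1-x,1-y\}=\Bigl\{1-xy,\ \frac{-x(1-y)}{1-x}\Bigr\}.
\end{equation}
Hence $\{U^m,U^{m'}\}$ lies in filtration $m+m'$. So in degree $3$ the graded piece of index $m$ is generated by the symbols $\{1-\lambda X^m,a,b\}$, while symbols in three monomials vanish. If $m\notin p\ZZ^2$, this piece is zero because $\{1-\lambda X^m,X^m\}=0$.
If $m\in p\ZZ^2$ and $m<e$, it is zero because $1-\lambda X^m$ is a $p$-th power up to higher terms. For $m=e$, the first entry defines an unramified character. This proves our assertion.

Since $\kappa$ is perfect, units are norms from unramified $p$--extensions. So $\chi\cup x\cup y$ depends only on $\chi$ and on $w(x)\wedge w(y)$, and (1) follows. In (2), the image is divisible and contains $H^3(L)[p]$, so the map is onto. If $\chi$ has order $p$, the reduced norms
of the cyclic algebra $(\chi,a)$ have values in $\ZZ w(a)+p\ZZ w(b)$. So $\chi\cup a\cup b\neq0$ by (N1).

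For (3), the same filtration in degree $2$ shows that the class $\alpha$ has a leading term $\{x,y\}$ of one of two shapes. Either $(x,y)=(a^c,b)$ with $p\nmid c$, and then we put $m=0$. Or $(x,y)=(1-\lambda X^m,X^n)$ with $\lambda\neq0$, $m<e$, and $m,n$ a basis of $(\ZZ/p)^2$.
Let $J_j$ be generated by the symbols with first entry in $1+X^m\m^j$ and second entry in $\widehat S[1/ab]^\times$, where $\m$ is the maximal ideal of $\widehat S$. After passing to a further center, we have $\alpha-\{x,y\}\in J_1$.

For the second shape, $J_j/J_{j+1}$ is generated by the symbols
\[
\{1-\lambda'X^{m+m'},X^n\}\quad\text{and}\quad\{1-\lambda\lambda'X^{m+m'},X^m\},\qquad X^{m'}\in\m^j.
\]
By \eqref{eq_steinberg}, they are absorbed by multiplying $x$ by $1-\lambda'X^{m+m'}$ and $y$ by $1-\lambda'X^{m'}$ respectively. For the first shape, $J_j/J_{j+1}$ is absorbed by multiplying $x$ and $y$ by elements of $1+\m^j$. As $J_j=0$ for large $j$, the class $\alpha$ is a single symbol.

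\smallskip
\emph{Characteristic $p$.} Now $\widehat S$ is a power series ring in $a,b$ over a perfect field. The groups $\Br(L)[p]$ and $H^3(L)[p]$ are the quotients of $\Omega^1_L$ and $\Omega^2_L$ by the exact forms and the forms $(f^p-f)\omega$ with $\omega$ logarithmic. In particular $f\omega$ has trivial class if $w(f)>0$.
So a class in $H^3(L)[p]$ is a finite sum of terms $\lambda X^m\dlog a\wedge\dlog b$. A term with $m\neq0$ is equivalent to one with $m\notin p\ZZ^2$, which is exact. Only the term with $m=0$ remains, and (1) and (2) follow as before.

In (3), the same reductions give a leading term $x\dlog y$, where $x=\lambda X^m$, $y=X^n$, $m<0$, and $m,n$ is a basis of $(\ZZ/p)^2$. After passing to a further center, the other terms have coefficients in $X^m\m$. Adding $\lambda'X^{m+m'}$ to $x$ absorbs $\lambda'X^{m+m'}\dlog X^n$.
Multiplying $y$ by $1-\lambda'X^{m'}$ absorbs $\lambda\lambda'X^{m+m'}\dlog X^m$, modulo exact forms and higher terms. We conclude as above.
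\end{proof}

The next proof lifts a class to extensions of degree $p$ on which the algebra is simpler, in the spirit of \cite{PPS}.

\begin{proposition}\label{prop_nrd}
Let $D$ be a central simple $L$--algebra of $p$--power degree and let $f\in L^\times$. If $f\cup D=0$ in $H^3(L)$, then $f$ is a reduced norm of $D$.
\end{proposition}

\begin{proof}
Finite separable extensions of $L$ are completions of the same kind. For $r=1$ we apply (N2). Let $r=2$ and put $\Lambda=w(L^\times)$. In characteristic zero we may adjoin $\mu_p$.

If $L'/L$ is totally ramified of degree $p$, then the corestriction $H^3(L')\to H^3(L)$ is injective. Indeed, the value group of $L'$ has a basis $w(x),w(y)$ with $y\in L$. The corestriction of $\chi\cup x\cup y$ is $\chi\cup N_{L'/L}(x)\cup y$, and $pw(x),w(y)$ is a basis of $\Lambda$.

So if $f=N_{L'/L}(f')$, then $f'\cup D_{L'}=0$, and it is enough to treat $f'$. Assume that $D$ is not split, and let $D_1$ be a multiple of its class of order $p$. We show that $D_1$ is split after at most two such steps. The result then follows by induction on the period of $D$.

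Suppose that $D_1$ is not split by an unramified extension. It has index $p$ by Lemma \ref{lem_symbols}.(3). By (N1), $f$ is a norm from a separable maximal subfield $L'$ of the division algebra of $D_1$. This field is not unramified, so it is totally ramified, and it splits $D_1$.

Otherwise $D_1=\chi_1\cup a+\chi_2\cup b$. Let $\Theta\subset\Lambda/p$ be the smallest subspace such that $\chi_1\otimes w(a)+\chi_2\otimes w(b)$ lies in $H^1(\kappa,\ZZ/p)\otimes\Theta$. It is enough to choose $L'$ so that a nonzero element of $\Theta$ becomes divisible by $p$, because then $\dim\Theta$ drops.
The relation $f\cup D_1=0$ means that $w(f)\wedge\Theta=0$.

If $w(f)\notin p\Lambda$, then $w(f)$ spans $\Theta$. We adjoin a root of $z^p-\epsilon z=f$, with $\epsilon\neq0$ small. If $w(f)\in p\Lambda$, then $f=g^pf_1$ with $w(f_1-1)>0$. As $p\Lambda$ is dense in $\mathbb R$, there is $x\in L$ with $-w(f_1-1)<w(x)<0$ such that $w(x)$ maps to a nonzero element of $\Theta$.
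We adjoin a root of $z^p-z=x$. For $y\in L$, the norm of $1+y/z$ is $1+(y^p-y)/x$. So $f_1$ is a norm by Hensel's lemma, and so is $f$.
\end{proof}

Let $S$ be the local ring at a node $ab=0$ of the closed fiber of a regular model. The \emph{slope} of a monomial valuation on $S$ is the ratio of the values of $b$ and $a$. The slope of a closed point of the generic fiber specializing to $S$ is defined in the same way, using the valuation of its residue field.

\begin{lemma}\label{lem_constant}
Let $\xi_1<\xi_2$ be irrational slopes, viewed as monomial valuations on $S$. Let $D$ be an Azumaya algebra of $p$--power degree over $S[1/t]$, and let $g\in F^\times$ have no zero or pole of slope in $[\xi_1,\xi_2]$. Then $\inv_{\xi_1}(g\cup D)=\inv_{\xi_2}(g\cup D)$.
\end{lemma}

\begin{proof}
Put $\gamma=g\cup D$ and $\chi_i=\inv_{\xi_i}(\gamma)$. The completion at $\xi_i$ is separable over the henselization, which is therefore existentially closed in it. So $\gamma=\chi_i\cup a\cup b$ already holds over the henselization. After blowing up nodes, it holds over $F_{P_i}$, where $P_i$ is the node
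at which $\xi_i$ is centered. We may also assume that the closure of no zero or pole of $g$ on the generic fiber meets the chain of projective lines joining $P_1$ to $P_2$.

As $k$ is perfect, Kato's residue maps are defined on this model and form a complex \cite[\S1]{Ka}
\[
H^3(F)\to\bigoplus_{\mathrm{codim}\,y=1}\Br(\kappa(y))\{p\}\to\bigoplus_{P\text{ closed}}H^1(\kappa(P),\QQ_p/\ZZ_p).
\]
The class $\gamma$ has no residue along the horizontal curves meeting the chain. So at each node of the chain its two iterated residues are opposite, and on each line its residue is unramified outside the two nodes. By Faddeev's reciprocity law, the iterated residues at the two nodes of a line are opposite as well.
Thus the iterated residue along the branch of smaller slope is the same at all nodes. At $P_i$ it equals $\chi_i$ up to a sign. This sign does not depend on $i$, because the changes of monomial parameters have determinant $1$.
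\end{proof}

\end{document}
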